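\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\IH}{\operatorname{IH}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\depth}{\operatorname{depth}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\Large\bf Closed formulas and positivity for Popov--Vinberg varieties}\\

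{\small
\begin{quote}
\noindent{\em Abstract.} Dancer, Martens, and Proudfoot found a recursion for the intersection Betti numbers of the affine closure of $G/U$. We solve this recursion for every simply connected semisimple group $G$, and we realize the intersection cohomology as the kernel of a single operator on the cohomology of the flag variety. We also decompose it into contributions from subdiagrams of the Dynkin diagram. For $G=\SL_n$, we prove their conjecture on binomial coefficients, show that their two intersection homology rings are free algebras, and prove the plethystic positivity conjecture of Mellit and Rosengren.
\end{quote}}

\section{Introduction}
{\bf Background.} Fix a simply connected semisimple complex group $G$ with maximal unipotent subgroup $U$. The {\bf Popov--Vinberg variety} $X_G:=\operatorname{Spec}\mathcal{O}(G/U)$ is a normal affine variety, known in symplectic geometry as the universal implosion \cite{GJS}. We study the polynomial
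$$P_G(t):=\sum_{i\geq 0}t^i\dim\IH^{2i}(X_G;\Q).$$
Ho and Jeffrey computed it for $\SL_3$ \cite{HJ}, and Brion and Joshua developed recursive methods for related spherical varieties \cite{BJ}. The closest earlier work is that of Dancer, Martens, and Proudfoot \cite{DMP}. Their main theorem determines $P_G(t)$ by truncating an expression built from the polynomials of smaller groups. Computations with this recursion for $\SL_n$ led to three positivity conjectures, recorded in \cite[Remark 4.7 and Conjecture 5.3]{DMP}.\\
\\
{\bf Results.} We give two non-recursive descriptions of $P_G(t)$, valid for all $G$. The first is a sum over the Weyl group $W$ and the subsets of the set $\Delta$ of simple roots (Theorem \ref{sum}):
$$P_G(t)=\sum_{w\in W}\sum_{A\subset\Delta}(-1)^{|A|}\mu(w,A)\,t^{\ell(w)+|A|}.$$
Here $\mu(w,A)$ is an alternating count of chains in a poset read off from $A$ and the inversions of $w$. The second identifies $\IH^*(X_G)$ with the kernel of a generic member of an explicit linear family of divided difference operators on $\HH^*(G/B)$ (Theorem \ref{kernel}).

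Next we show that $P_G(t)=\sum_{I\subset\Delta}g_I(t)$, where $g_I(t)$ depends only on the subdiagram $I$, has non-negative coefficients, and is divisible by $t^{|I|}$ (Theorem \ref{subdiagrams}). For $\SL_n$, this proves the conjecture of \cite{DMP} that each Betti number, as a function of $n$, is a non-negative combination of binomial coefficients (Theorem \ref{binomial}).

The rings $R$ and $\widehat R$ formed by the ordinary and equivariant intersection homology of the varieties $X_{\SL_n}$ were described in \cite{DMP} up to homological degree 6. We prove that both are free associative algebras, and we count their generators in all degrees (Theorem \ref{free}). We then prove the conjecture of Mellit and Rosengren on the plethystic logarithm of the Hilbert series of $\widehat R$, which contains the conjecture of Dotsenko and Szendr\H{o}i (Theorem \ref{plog}).

The sum displayed above has signs, and we have not found a cancellation-free count of combinatorial objects for $P_G(t)$. We do rule out one standard kind of simplification: the sequence $P_{\SL_n}(t)$ is not $q$-holonomic (Theorem \ref{holonomic}), so it is not a proper $q$-hypergeometric sum with a fixed number of indices.\\
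\\
{\bf Methods.} We use the main theorem of \cite{DMP} throughout. Theorem \ref{sum} is in the spirit of Brenti's chain formulas for Kazhdan--Lusztig--Stanley polynomials \cite{Brenti} and Morel's weight truncations \cite{Morel}; the point here is that all of the truncations can be performed on one finite set. Theorem \ref{kernel} uses convolution algebras as in \cite{CG}. Theorem \ref{subdiagrams} adapts the contraction argument with which Braden and MacPherson proved Kalai's conjecture \cite{BM}, and adds a codimension estimate for Bruhat cells. For Theorem \ref{plog}, we glue equivariant intersection cohomology groups around a circle and prove that the result is a free module, by a depth argument of the kind used for fans in \cite{BBFK}. We then take an eigenspace of the rotation, as in Klyachko's description of the free Lie algebra \cite{Klyachko}.

\section{Orbits and slices}
All cohomology has rational coefficients. The {\bf Hilbert series} of an evenly graded vector space $M$ is $\sum t^i\dim M^{2i}$. Pushforwards are derived, and $\IC$ sheaves are normalized to be $\Q$ in degree zero on the smooth locus.

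Let $T\subset B\subset G$ be a maximal torus and a Borel subgroup with unipotent radical $U$. Index the simple roots by $\Delta=\{1,\ldots,r\}$, with simple reflections $s_i$ and fundamental weights $\varpi_i$. For $w\in W$, let $\supp w$ be the set of $i$ such that $s_i$ occurs in a reduced word for $w$. Then
\begin{equation}\label{support}w\varpi_i=\varpi_i\iff i\notin\supp w.\end{equation}
A subset $I\subset\Delta$ generates a root subsystem $\Phi_I$, with Weyl group $W_I$ and parabolic subgroup $B_I\supset B$. Let $G_I$ be the derived group of its Levi factor. The group $H_I:=[B_I,B_I]$ is a unipotent extension of $G_I$, and in particular is connected. Put
$$X:=X_G,\qquad X_I:=X_{G_I},\qquad d_I:=\dim X_I=|\Phi_I^+|+|I|.$$
Our $I$ is the complement of the index $S$ used in \cite{DMP}.

Let $E:=\bigoplus_i V_{\varpi_i}$ be the sum of the fundamental representations, with highest weight vectors $v_i$. Put $x_I:=\sum_{i\notin I}v_i$ and $O_I:=G\cdot x_I\cong G/H_I$.

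\begin{theorem}{\em \cite[Theorem 6.11 and Lemma 6.13]{GJS}}\label{slices}
The variety $X$ is the closure of $O_\emptyset$ in $E$, and $X=\bigsqcup_I O_I$. The inclusion $G_I\subset G$ induces a closed embedding $\varphi_I:X_I\to X$ with $\varphi_I(0)=x_I$, which identifies $G\times_{H_I}X_I$ with the open set $X^I:=\bigsqcup_{J\subset I}O_J$.
\end{theorem}

The torus that rescales the summands of $E$ preserves every orbit, because the $\varpi_i$ form a basis of the character lattice of $T$. In particular, $X$ and all of the $X_I$ are cones. Thus the stalk of $\IC:=\IC_X$ at $x_I$ is $\IH^*(X_I)$, and $\varphi_I^*:\IH^*(X)\to\IH^*(X_I)$ is restriction to this stalk. Write
$$P_I(t):=P_{G_I}(t),\qquad P_I^\vee(t):=t^{d_I}P_I(t^{-1}),\qquad f_I(t):=(1-t)^{|I|}\sum_{w\in W_I}t^{\ell(w)}.$$
The Hilbert series of $\HH^*(BG_I)$ is $1/f_I$. The following is the main theorem of \cite{DMP}.

\begin{theorem}{\em \cite[Theorem 3.4]{DMP}}\label{dmp}
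The space $\IH^*(X_I)$ is evenly graded, $\deg P_I<d_I/2$ when $I\neq\emptyset$, and
\begin{equation}\label{recursion}\frac{P_I}{f_I}=\sum_{J\subset I}\frac{P_J^\vee}{f_J}.\end{equation}
\end{theorem}

Let $j_I:O_I\to X$ be the inclusion. By Verdier duality, the cohomology sheaves of $j_I^!\IC$ are constant and evenly graded, with Hilbert series $P_I^\vee$. They vanish in degrees below $d_I$, and hence in degrees below $2|I|$.

We will also need the attracting case of Braden's theorem, which goes back at least to \cite{BM}.

\begin{lemma}{\em \cite[Theorem 2 and Lemma 6]{Braden}}\label{contraction}
Let $\Gm$ act linearly on $E$ with non-negative weights, preserving $X$. Let $F\subset X$ be the fixed locus and $\rho:X\to F$ the limit map. Then $\IC|_F\cong\rho_*\IC$, and this complex is a direct sum of shifted simple perverse sheaves.
\end{lemma}

Finally, let $Z:=\bigoplus_i\C v_i$ and $Z_I:=\bigoplus_{i\notin I}\C v_i$. The space $Z$ is the closure of $T\cdot x_\emptyset$, so it is a $B$-stable subvariety of $X$.

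\section{Closed formulas}
Given $w\in W$ and $A\subset\Delta$, call a subset $J\subset\Delta$ {\bf heavy} if
$$\big|\{\alpha\in\Phi_J^+\mid w\alpha<0\}\big|+|A\cap J|\;>\;\frac{|\Phi_J^+|+|J|}{2}.$$
The empty set is never heavy. Define
$$\mu(w,A):=\sum_{k\geq0}(-1)^k\,\#\{\text{chains $J_1\subsetneq\cdots\subsetneq J_k$ of heavy sets}\},$$
where the empty chain contributes 1.

\begin{theorem}\label{sum}
We have
$$P_G(t)=\sum_{w\in W}\sum_{A\subset\Delta}(-1)^{|A|}\mu(w,A)\,t^{\ell(w)+|A|}.$$
\end{theorem}

\begin{proof}
Let $\Omega_I$ be the set of pairs $\omega=(w,A)$ with $w\in W_I$ and $A\subset I$. Give $\omega$ the weight $\wt(\omega):=(-1)^{|A|}t^{\ell(w)+|A|}$, so that the total weight is $f_I$. For $\omega\in\Omega_I$, we compute $\mu(\omega)$ using subsets of $I$.

For $J\subset I$, write $w=w^Jw_J$ with $w_J\in W_J$ and $w^J$ minimal in $wW_J$, and put $\omega|_J:=(w_J,A\cap J)$. Lengths add in this factorization, so the fiber of $\Omega_I\to\Omega_J$ over $\eta$ has total weight $\wt(\eta)f_I/f_J$. Since $w^J$ preserves the sign of every root in $\Phi_J$, a subset of $J$ is heavy for $\omega$ exactly when it is heavy for $\omega|_J$.

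For $\eta\in\Omega_J$, let $\nu(\eta)$ be the contribution to $\mu(\eta)$ of the chains with largest element $J$; when $J=\emptyset$, put $\nu(\eta):=1$. Sorting chains by their largest element gives $\mu(\omega)=\sum_{J\subset I}\nu(\omega|_J)$. Hence the polynomials
$$P'_I:=\sum_{\omega\in\Omega_I}\mu(\omega)\wt(\omega)\qquad\text{and}\qquad D_I:=\sum_{\omega\in\Omega_I}\nu(\omega)\wt(\omega)$$
satisfy $P'_I/f_I=\sum_{J\subset I}D_J/f_J$.

We prove by induction that $P_I'=P_I$ and $D_I=P_I^\vee$, the case $I=\emptyset$ being clear. For $I\neq\emptyset$, the inductive hypothesis and Equation \eqref{recursion} give
$$P_I'-D_I=P_I-P_I^\vee.$$
The set $I$ is heavy for $\omega\in\Omega_I$ if and only if $\deg\wt(\omega)>d_I/2$. If it is not heavy, then $\nu(\omega)=0$. If it is heavy, then adding or removing $I$ is a sign-reversing involution on chains, so $\mu(\omega)=0$. Thus $P_I'$ and $P_I$ are supported in degrees at most $d_I/2$, while $D_I$ and $P_I^\vee$ are supported in degrees greater than $d_I/2$. The claim follows.
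\end{proof}

\begin{example}
Let $G$ be simple of rank two, with $|W|=2m$. The set $\{i\}$ is heavy when $i\in A$ and $ws_i<w$. Both singletons are heavy only for $(w_0,\Delta)$, and then $\Delta$ is heavy too. So $\mu$ is 1 when there is no heavy set and 0 otherwise. The pairs with no heavy singleton have total weight
$$(1-t)^2+2(1-t)(t+\cdots+t^{m-1})+t^m=1+t^2-t^m.$$
Discarding the terms of degree greater than $(m+2)/2$ leaves $P_G(t)=1+t^2$. This recovers the computations for $\SL_3$ and $G_2$ in \cite{HJ,DMP}.
\end{example}

Our second description produces a vector space. Identify $\HH^*(G/B)$ with the coinvariant algebra of $W$, which is generated by the $\varpi_i$. Let $\partial_i:=\alpha_i^{-1}(1-s_i)$ be the divided difference operators, and let $\partial_w$ be their product along a reduced word for $w$ \cite{BGG}. For any tuple $q=(q_w)_{w\neq1}$ with $q_w\in\HH^{2(\ell(w)-|\supp w|)}(G/B)$, the operator
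$$\Box_q:=\sum_{w\neq1}q_w\Big(\prod_{i\in\supp w}\varpi_i\Big)\partial_w$$
preserves the grading of $\HH^*(G/B)$.

\begin{theorem}\label{kernel}
For all $q$ in a nonempty Zariski open set, there is an isomorphism of graded vector spaces $\IH^*(X_G)\cong\ker\Box_q$.
\end{theorem}

\begin{proof}
Let $\widetilde X:=G\times_BZ$. The action map $\pi:\widetilde X\to X$ is proper, and it is an isomorphism over $O_\emptyset$. The space $\widetilde X$ is a sum of line bundles on $G/B$ with first Chern classes $-\varpi_i$, so the hypercohomology of $\pi_*\Q$ is $\HH^*(G/B)$. Put $\Sigma:=\widetilde X\times_X\widetilde X$ and $d:=\dim X$. There is an isomorphism
$$\End(\pi_*\Q)\cong\HH^{\mathrm{BM}}_{2d}(\Sigma),$$
under which endomorphisms act on $\HH^*(\widetilde X)$ as correspondences \cite[Section 8.6]{CG}. We first compute this action.

Let $Y_w\subset G/B\times G/B$ be the closure of the $G$-orbit of $(B,wB)$. By \eqref{support}, we have $Z\cap wZ=Z_{\supp w}$. The part of $\Sigma$ lying over this orbit is therefore a bundle of affine spaces over the first copy of $G/B$. Its closure $\Sigma_w$ is the pullback to $Y_w$ of the subbundle $\widetilde X_w:=G\times_BZ_{\supp w}$, and has dimension $d+\ell(w)-|\supp w|$. All of these parts have even Borel--Moore homology, so the classes $[\Sigma_w]$ form a basis of $\HH_*^{\mathrm{BM}}(\Sigma)$ over $\HH^*(G/B)$.

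The correspondence $Y_w$ acts on $\HH^*(G/B)$ by $\partial_w$, as one sees from a Bott--Samelson resolution. Pushing forward from $\widetilde X_w$ to $\widetilde X$ multiplies by the Euler class of the normal bundle. Hence $[\Sigma_w]$ acts by $\pm\big(\prod_{i\in\supp w}\varpi_i\big)\partial_w$. The class $[\Sigma_1]$ is the identity, and every other $\Sigma_w$ lies over $X\setminus O_\emptyset$. We conclude that the tuples $q$ linearly parametrize the endomorphisms $\theta_q$ of $\pi_*\Q$ that vanish on $O_\emptyset$, in such a way that $\theta_q$ induces $\Box_q$.

The decomposition theorem \cite{BBD} gives $\pi_*\Q\cong\IC\oplus K$ with $K|_{O_\emptyset}=0$. Write $\theta_q$ as a block matrix with entries $a,b,c,\delta$, where $\delta\in\End(K)$. Invertibility of $\delta$ is a Zariski open condition on $q$, and the projection onto $K$ satisfies it. When it holds,
$$\theta_q=\begin{pmatrix}a&b\\c&\delta\end{pmatrix}=\begin{pmatrix}1&b\delta^{-1}\\0&1\end{pmatrix}\begin{pmatrix}a-b\delta^{-1}c&0\\0&\delta\end{pmatrix}\begin{pmatrix}1&0\\\delta^{-1}c&1\end{pmatrix}.$$
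The element $a-b\delta^{-1}c\in\End(\IC)=\Q$ vanishes on $O_\emptyset$, so it is zero. Taking hypercohomology completes the proof.
\end{proof}

\begin{remark}
If we treat the coefficients of the $q_w$ as indeterminates and use the Schubert basis, then $\dim\IH^{2i}(X_G)$ becomes the corank of an explicit square matrix indexed by the elements of $W$ of length $i$. In particular, $P_G(1)\leq|W|$.
\end{remark}

\section{Subdiagrams}
For $I\subset\Delta$, define
$$g_I(t):=\sum_{J\subset I}(-1)^{|I\setminus J|}P_J(t),\qquad\text{so that}\qquad P_I(t)=\sum_{J\subset I}g_J(t).$$
By the K\"unneth theorem, $g_I$ is the product of the corresponding polynomials for the connected components of $I$.

\begin{theorem}\label{subdiagrams}
There is a graded decomposition $\IH^*(X)=\bigoplus_{J\subset\Delta}\Gamma_J$ such that $\Gamma_J$ has Hilbert series $g_J(t)$ and
$$\ker\varphi_I^*=\bigoplus_{J\not\subset I}\Gamma_J$$
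for all $I$. For $J\neq\emptyset$, the coefficient of $t^k$ in $g_J(t)$ is non-negative, and it vanishes unless $|J|\leq k<d_J/2$.
\end{theorem}

\begin{proof}
Choose a regular dominant cocharacter $\lambda$, and let $s\in\Gm$ act on $V_{\varpi_i}$ by $s^{\langle\varpi_i,\lambda\rangle}\lambda(s)^{-1}$. This action preserves $X$, has non-negative weights, and has fixed locus $Z$. The limit map $\rho:X\to Z$ records the highest weight coordinates.

By Lemma \ref{contraction}, $\IC|_Z$ is a sum of shifted simple perverse sheaves, and these are $T$-equivariant. Since $T$ acts on $Z\cong\C^r$ as the standard torus, they are constant sheaves on coordinate subspaces. Thus
\begin{equation}\label{splitting}\rho_*\IC\;\cong\;\IC|_Z\;\cong\;\bigoplus_{J\subset\Delta}\Gamma_J\otimes\Q_{Z_J}\end{equation}
for some graded vector spaces $\Gamma_J$. Hypercohomology gives $\IH^*(X)=\bigoplus_J\Gamma_J$. The point $x_I$ lies in $Z_J$ exactly when $J\subset I$, so $\varphi_I^*$ is the projection onto $\IH^*(X_I)\cong\bigoplus_{J\subset I}\Gamma_J$. By inclusion-exclusion, $\Gamma_J$ has Hilbert series $g_J$. Therefore $0\leq g_J\leq P_J$ coefficientwise, which proves everything but the bound $k\geq|J|$.

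For that bound, we may replace $G$ by $G_J$ and assume that $J=\Delta$. Let $Y:=\rho^{-1}(0)$. Taking cohomology with supports at $0$ in Equation \eqref{splitting} shows that $\Gamma_\Delta$ is a summand of $\HH^*_Y(X;\IC)$. After filtering $X$ by orbits, it suffices to prove that
\begin{equation}\label{vanishing}\HH^m_{Y\cap O_I}(O_I;j_I^!\IC)=0\qquad\text{for all $I$ and all $m<2r$.}\end{equation}

Let $B^-$ be the opposite Borel subgroup. The orbit $O_I$ is the disjoint union of the sets $B^-wx_I$, where $w$ runs over minimal representatives of $W/W_I$, and $B^-wx_I$ has codimension $\ell(w)$. For $i\notin I$, the $v_i$-coordinate is nowhere zero on this set if $w\varpi_i=\varpi_i$. So if the set meets $Y$, then \eqref{support} forces $\Delta\setminus I\subset\supp w$, and $\ell(w)\geq r-|I|$.

It follows that $Y\cap O_I$ has codimension at least $r-|I|$ in the smooth variety $O_I$. Cohomology of a constant sheaf with supports in $Y\cap O_I$ thus vanishes below degree $2(r-|I|)$. The cohomology sheaves of $j_I^!\IC$ are constant and vanish below degree $2|I|$, and Equation \eqref{vanishing} follows.
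\end{proof}

A different contraction gives the analogue of the main inequality of \cite{BM}.

\begin{proposition}\label{kalai}
For every $I$, the graded vector space $\IH^*(X_I)\otimes\IH^*(\overline{O}_I)$ embeds in $\IH^*(X)$.
\end{proposition}

\begin{proof}
Let $\Gm$ act on $V_{\varpi_i}$ with weight 1 for $i\in I$ and weight 0 otherwise. The fixed locus in $X$ is $\overline O_I$. By Lemma \ref{contraction}, $\IC|_{\overline O_I}$ is a sum of shifted simple perverse sheaves. On $O_I$ its cohomology sheaves are constant with stalk $\IH^*(X_I)$, so $\IH^*(X_I)\otimes\IC_{\overline O_I}$ is a summand. Now take stalks at the origin.
\end{proof}

\section{The Betti numbers in type A}
We write $X_n$, $d_n$, $f_n$, $P_n$, $P_n^\vee$, and $g_n$ for the objects attached to the full diagram of $\SL_n$. Thus $d_n=\binom{n+1}{2}-1$ and $f_n=(1-t^2)\cdots(1-t^n)$, while $g_1=1$ and $g_2=0$. Subsets of $\Delta$ correspond to compositions of $n$, so
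\begin{equation}\label{compositions}P_n=\sum_k\;\sum_{\sigma_1+\cdots+\sigma_k=n}g_{\sigma_1}\cdots g_{\sigma_k}.\end{equation}
Put $P_n(t)=\sum_ic_i(n)t^i$ and $g_m(t)=\sum_jg_{m,j}t^j$. Theorem \ref{subdiagrams} says that $g_{m,j}\geq0$, with equality when $j<m-1$. The next result proves \cite[Conjecture 5.3]{DMP}.

\begin{theorem}\label{binomial}
Let $a_{i,k}$ be the coefficient of $t^iz^k$ in the following element of $\Z[z,z^{-1}][[t]]$:
$$\Big(1-z\sum_{m\geq3}\;\sum_{j\geq m-1}g_{m,j}\,t^j(1+z^{-1})^{j-m+1}\Big)^{-1}.$$
Then $a_{i,k}\geq0$, and for all $n\geq i$,
$$c_i(n)=\sum_{k=0}^{\lfloor i/2\rfloor}a_{i,k}\binom{n-i}{k}.$$
\end{theorem}

\begin{proof}
Non-negativity follows by expanding the geometric series. A contribution to the coefficient of $t^i$ in Equation \eqref{compositions} is specified by the sequence $m_1,\ldots,m_s\geq3$ of parts different from 1, by exponents $j_l\geq m_l-1$ with sum $i$, and by the positions of the parts equal to 1. Its weight is $\prod_lg_{m_l,j_l}$, and $s\leq i/2$ because each $j_l\geq2$.

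Put $N:=\sum_lm_l$ and $\epsilon:=\sum_l(j_l-m_l+1)=i-N+s\geq0$. If $n\geq N$, then the number of ways to position the ones is
$$\binom{n-N+s}{s}=\binom{n-i+\epsilon}{s}.$$
This expression is also correct when $i\leq n<N$, since then $0\leq n-i+\epsilon<s$ and it vanishes. By Vandermonde's identity, it equals $\sum_{k=0}^s\binom{\epsilon}{s-k}\binom{n-i}{k}$. Finally, $\binom{\epsilon}{s-k}$ is the coefficient of $z^k$ in $z^s(1+z^{-1})^\epsilon$. Summing over all sequences gives the formula.
\end{proof}

\begin{example}
Using the values of $g_m$ in the appendix, we find that the coefficient of $t^6$ is $z^3+5z^2+9z+6+2z^{-1}$. This matches the formula for $c_6(n)$ obtained by interpolation in \cite[Corollary 5.4]{DMP}.
\end{example}

A sequence of polynomials $F_n(t)$ is {\bf $q$-holonomic} if there are polynomials $b_0,\ldots,b_D$ in two variables, not all zero, such that $\sum_jb_j(t,t^n)F_{n+j}(t)=0$ for all large $n$. Terminating sums of proper $q$-hypergeometric terms over a fixed number of indices have this property \cite{WZ}.

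\begin{theorem}\label{holonomic}
The sequence $P_n(t)$ is not $q$-holonomic.
\end{theorem}

\begin{proof}
Fix a real number $0<y<1$ and put $p_n:=y^{d_n}P_n(y^{-2})$. Then $0<p_n\leq P_n(1)\leq n!$. We first show that $p_n^{1/n}$ is unbounded.

Apply Proposition \ref{kalai} to $\SL_{2n}$ and $I=\Delta\setminus\{n\}$, with $n$ even. Here $X_I=X_n\times X_n$, and $\overline O_I$ is the cone over the Grassmannian of $n$-planes in $\C^{2n}$. The intersection cohomology of this cone is the primitive cohomology of the Grassmannian. Hence $\beta_n:=\dim\IH^{n^2}(\overline O_I)$ is the difference between the coefficients of $t^{n^2/2}$ and $t^{n^2/2-1}$ in $\binom{2n}{n}_t$. Pak and Panova proved that this difference exceeds $c\,2^nn^{-9/2}$ for $n\geq8$, where $c>0$ is a constant \cite[Theorem 1.2]{PP}. Since $d_{2n}=2d_n+n^2+1$, we get $p_{2n}\geq y\beta_np_n^2$, and therefore
$$\frac{\log p_{2n}}{2n}\geq\frac{\log p_n}{n}+\frac{\log2}{2}-o(1).$$
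So $p_n^{1/n}\to\infty$ along the powers of 2.

We now show that this growth is incompatible with a recurrence; compare the general growth theorems of \cite{Ramis}. Given a recurrence, substitute $t=y^{-2}$ for a generic $y$ and use $d_{n+j}-d_n=nj+\binom{j+1}{2}$. After multiplying by a power of $y^n$, we obtain $\sum_j\tilde b_j(y^n)p_{n+j}=0$, where the $\tilde b_j$ are polynomials that do not all vanish at 0. Solve for the last term with $\tilde b_j(0)\neq0$. This gives a constant $C$ such that, for large $m$,
$$p_m\leq C\sum_{j=1}^D(p_{m-j}+y^mp_{m+j}).$$
Choose $L\geq\max(1,2CD)$ and put $h_m:=\max_{l\leq m}p_lL^{-l}$. Then
$$p_mL^{-m}\leq\tfrac12h_m+CDL^Dy^mh_{m+D}.$$
Call $m$ a record if $h_m=p_mL^{-m}$. There are arbitrarily large records, because $p_n^{1/n}$ is unbounded. For a large record $m$, the last inequality gives $h_{m+D}\geq y^{-m/2}h_m$, so there is another record $m'\in(m,m+D]$ with $h_{m'}\geq y^{-m/2}h_m$. Iterating, we find records $m_j=O(j)$ for which $\log h_{m_j}$ grows at least quadratically in $j$. This contradicts $h_m\leq m!$.
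\end{proof}

\section{Two free algebras}
Let $M_n:=\IH^*_{\SL_n}(X_n)$ and $\Lambda_n:=\HH^*(B\SL_n)$, a polynomial ring in $n-1$ variables. Since $\IH^*(X_n)$ is even, $M_n$ is a free $\Lambda_n$-module of finite rank, with Hilbert series $P_n/f_n$. Restriction to the slice $X_a\times X_b\subset X_{a+b}$ gives maps
\begin{equation}\label{coproduct}\IH^*(X_{a+b})\to\IH^*(X_a)\otimes\IH^*(X_b)\qquad\text{and}\qquad M_{a+b}\to M_a\otimes M_b.\end{equation}
Following \cite[Section 6]{DMP}, we use their transposes to define associative products on the graded duals
$$R:=\Q\oplus\bigoplus_{n\geq1}\IH^*(X_n)^*\qquad\text{and}\qquad\widehat R:=\Q\oplus\bigoplus_{n\geq1}M_n^*.$$
We call $n$ the {\bf size} and record it with a variable $u$. The Hilbert series of $\widehat R$ is
$$\Psi(t,u):=1+\sum_{n\geq1}u^n\frac{P_n(t)}{f_n(t)}.$$

\begin{theorem}\label{free}
Both $R$ and $\widehat R$ are free associative algebras on bihomogeneous generators. The generators of size $n$ have Hilbert series $g_n(t)$ for $R$, and $P_n^\vee(t)/f_n(t)$ for $\widehat R$.
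\end{theorem}

\begin{proof}
By Equations \eqref{compositions} and \eqref{recursion}, the two algebras have Hilbert series
$$\Big(1-\sum_{n\geq1}u^ng_n\Big)^{-1}\qquad\text{and}\qquad\Big(1-\sum_{n\geq1}u^nP_n^\vee/f_n\Big)^{-1}.$$
Each is a quotient of the free algebra on a lift of its space of indecomposables, so it is enough to check that these spaces have the stated Hilbert series. In size $n$, they are dual to the common kernels of the maps \eqref{coproduct} with $a+b=n$. For $R$, Theorem \ref{subdiagrams} identifies the common kernel with $\Gamma_\Delta$, as required.

For $\widehat R$, we use the orbit filtration of \cite[Remark 3.6]{DMP}, with $G=\SL_n$. The space $N_I:=\HH_G^*(O_I;j_I^!\IC)$ is even with Hilbert series $P_I^\vee/f_I$, since its hypercohomology spectral sequence degenerates by parity. Let $Y\subset X$ be open and $G$-stable, and let $O_I$ be closed in $Y$. By induction on the number of orbits, $\IH_G^*(Y)$ is even and
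$$0\to N_I\to\IH^*_G(Y)\to\IH^*_G(Y\setminus O_I)\to0$$
is exact. In particular, $N_I$ injects into $\IH_G^*(X^I)$.

We claim that a class on $Y$ is zero if it vanishes on every $X^J\subset Y$. By induction it vanishes on $Y\setminus O_I$, so it comes from $N_I$, and restricting to $X^I$ shows that it is zero. Now Theorem \ref{slices} identifies $\IH_G^*(X^I)$ with $\IH^*_{G_I}(X_I)$. The common kernel thus consists of the classes that vanish on $X^I$ for all $I\neq\Delta$. By the claim, these are the classes that vanish on $X\setminus\{0\}$, and they form the space $N_\Delta$.
\end{proof}

Define integers $e(i,n)$ by
$$\Psi(t,u)=\prod_{i\geq0,\;n\geq1}(1-t^iu^n)^{-e(i,n)}.$$
The series $\sum e(i,n)t^iu^n$ is the {\bf plethystic logarithm} $\operatorname{PLog}\Psi$. As reported in \cite[Remark 4.7]{DMP}, Dotsenko and Szendr\H{o}i conjectured that $e(i,n)\geq0$, and Mellit and Rosengren conjectured the first assertion of the following theorem.

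\begin{theorem}\label{plog}
We have
$$\operatorname{PLog}\Psi(t,u)=u+t^2\sum_{n\geq2}\frac{u^nQ_n(t)}{f_n(t)},$$
where each $Q_n(t)$ is a polynomial with coefficients in $\Z_{\geq0}$. Moreover, $Q_n(1)=P_n(1)$.
\end{theorem}

\begin{proof}
Fix free bihomogeneous generators of $\widehat R$, and call them letters. A {\bf necklace} is a nonempty word up to cyclic rotation, and it is {\bf primitive} if it is not a proper power. Primitive necklaces correspond to Lyndon words, and every word is uniquely a weakly decreasing product of Lyndon words \cite{Reutenauer}. Hence $e(i,n)$ is the number of primitive necklaces of size $n$ and homological degree $2i$. There is one letter of size 1, and it has degree 0, which accounts for the term $u$. Fix $n\geq2$. We will construct a free module whose Hilbert series is $\sum_ie(i,n)t^i$.

A nonempty subset $S\subset\Z/n$ cuts the circle $\mathbb{R}/n\Z$ into oriented arcs. Let $\sigma_s$ be the length of the arc that starts at $s\in S$, and put
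$$M_S:=\bigotimes_{s\in S}M_{\sigma_s}\qquad\text{and}\qquad\Lambda_S:=\bigotimes_{s\in S}\Lambda_{\sigma_s}.$$
The inclusion $\prod_s\SL_{\sigma_s}\subset\SL_n$ induces a finite homomorphism $\Lambda_n\to\Lambda_S$. It sends the total Chern class to the product of the total Chern classes, so it does not depend on the order of the factors. Since $M_S$ is free over the polynomial ring $\Lambda_S$, it is a finitely generated graded $\Lambda_n$-module of depth $n-|S|$.

Adding a point to $S$ cuts one arc in two, and \eqref{coproduct} gives a corresponding $\Lambda_n$-linear map. To describe it in a basis, define a {\bf tiling} to be a nonempty set $D\subset\Z/n$ of cuts, together with a letter on each resulting arc whose size is the length of that arc. Each $M_m$ has a basis dual to the words of size $m$, so $M_S$ has a basis indexed by the tilings with $D\supset S$. The maps \eqref{coproduct} are dual to concatenation. Thus $M_S\to M_{S\cup\{s\}}$ sends a tiling to itself if $s\in D$, and to zero otherwise.

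Using the usual simplicial signs, we obtain a complex of $\Lambda_n$-modules
$$C^0\to C^1\to\cdots\to C^{n-1}\to0,\qquad C^k:=\bigoplus_{|S|=k+1}M_S.$$
As a complex of vector spaces, it is the direct sum over all tilings of the cochain complex of the simplex with vertex set $D$. So it is exact at $C^k$ for $k>0$. If $K^k\subset C^k$ denotes the module of cocycles, then $K^0$ has a basis indexed by tilings. The exact sequences $0\to K^k\to C^k\to K^{k+1}\to0$ give
$$\depth K^k\geq\min\big(n-1-k,\;\depth K^{k+1}+1\big).$$
By descending induction, $\depth K^k\geq n-1-k$. The Auslander--Buchsbaum formula now shows that $K^0$ is a free $\Lambda_n$-module of finite rank.

Rotating the circle identifies $M_S$ with $M_{S+1}$. These identifications are $\Lambda_n$-linear and commute with the cutting maps. Hence $\Z/n$ acts $\Lambda_n$-linearly on $K^0$, and it permutes the basis by rotating tilings. Let $\zeta$ be a primitive $n^{\text{th}}$ root of unity, and let $K_\zeta\subset K^0\otimes\C$ be the $\zeta$-eigenspace of the generator. It is a graded summand of a free module over $\Lambda_n\otimes\C$, so it is free. Its Hilbert series is therefore $L_n(t)/f_n(t)$ for some $L_n(t)\in\Z_{\geq0}[t]$.

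An orbit of tilings contributes one dimension to $K_\zeta$ if it is a free orbit, and nothing otherwise. Orbits of tilings are necklaces of size $n$, and the free orbits are the primitive ones. Thus
$$\sum_ie(i,n)t^i=\frac{L_n(t)}{f_n(t)}.$$
A primitive necklace of size $n\geq2$ contains a letter of some size $m\geq2$, and $P_m^\vee$ is supported in degrees greater than $d_m/2\geq1$. So $t^2$ divides $L_n(t)$, and we may take $Q_n(t):=t^{-2}L_n(t)$.

Finally, the necklaces with one letter contribute $P_n^\vee/f_n$. The contribution of the others is bounded coefficientwise by $\sum_{J\subsetneq\Delta}P_J^\vee/f_J$, which has a pole of order at most $n-2$ at $t=1$. Multiplying by $f_n$ and letting $t$ increase to 1 gives $Q_n(1)=P_n(1)$.
\end{proof}

\begin{remark}
The nonempty subsets of $\Z/n$ index the faces of the alcove of $\SL_n$. The module $K^0$ is modeled on the group-valued implosion of \cite{HJS}, whose strata are indexed by the same faces, but the proof does not use that space.
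\end{remark}

\appendix
\section{Appendix}
The following values are computed from the table of the polynomials $P_n(t)$ in \cite{DMP}.
\begin{align*}
g_3(t)&=t^2\\
g_4(t)&=t^3\\
g_5(t)&=2t^4+t^5+2t^6\\
g_6(t)&=3t^5+2t^6+5t^7+4t^8+t^9\\
g_7(t)&=5t^6+5t^7+12t^8+11t^9+12t^{10}+9t^{11}+9t^{12}+t^{13}\\[6pt]
Q_2(t)&=1\\
Q_3(t)&=1+t\\
Q_4(t)&=1+t+t^4+t^5\\
Q_5(t)&=1+t+t^2+\cdots+t^{10}
\end{align*}

\begin{thebibliography}{BBFK}
\bibitem[BBFK]{BBFK} G.~Barthel, J.-P.~Brasselet, K.-H.~Fieseler, and L.~Kaup, \emph{Combinatorial intersection cohomology for fans}, Tohoku Math. J. \textbf{54} (2002).
\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).
\bibitem[BGG]{BGG} I.~N.~Bernstein, I.~M.~Gelfand, and S.~I.~Gelfand, \emph{Schubert cells and cohomology of the spaces $G/P$}, Russian Math. Surveys \textbf{28} (1973).
\bibitem[Bra]{Braden} T.~Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups \textbf{8} (2003); arXiv:math/0202251.
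\bibitem[BM]{BM} T.~Braden and R.~MacPherson, \emph{Intersection homology of toric varieties and a conjecture of Kalai}, Comment. Math. Helv. \textbf{74} (1999).
\bibitem[Bre]{Brenti} F.~Brenti, \emph{Twisted incidence algebras and Kazhdan--Lusztig--Stanley functions}, Adv. Math. \textbf{148} (1999).
\bibitem[BJ]{BJ} M.~Brion and R.~Joshua, \emph{Intersection cohomology of reductive varieties}, J. Eur. Math. Soc. \textbf{6} (2004).
\bibitem[CG]{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.
\bibitem[DMP]{DMP} A.~Dancer, J.~Martens, and N.~Proudfoot, \emph{Intersection cohomology of Popov--Vinberg varieties}, arXiv:2507.16492.
\bibitem[GJS]{GJS} V.~Guillemin, L.~Jeffrey, and R.~Sjamaar, \emph{Symplectic implosion}, Transform. Groups \textbf{7} (2002).
\bibitem[HJ]{HJ} N.-K.~Ho and L.~Jeffrey, \emph{Intersection cohomology of the universal imploded cross-section of $SU(3)$}, Pure Appl. Math. Q. \textbf{10} (2014).
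\bibitem[HJS]{HJS} J.~Hurtubise, L.~Jeffrey, and R.~Sjamaar, \emph{Group-valued implosion and parabolic structures}, Amer. J. Math. \textbf{128} (2006).
\bibitem[Kly]{Klyachko} A.~A.~Klyachko, \emph{Lie elements in the tensor algebra}, Siberian Math. J. \textbf{15} (1974).
\bibitem[Mor]{Morel} S.~Morel, \emph{Complexes pond\'er\'es sur les compactifications de Baily--Borel: le cas des vari\'et\'es de Siegel}, J. Amer. Math. Soc. \textbf{21} (2008).
\bibitem[PP]{PP} I.~Pak and G.~Panova, \emph{Bounds on certain classes of Kronecker and $q$-binomial coefficients}, J. Combin. Theory Ser. A \textbf{147} (2017); arXiv:1410.7087.
\bibitem[Ram]{Ramis} J.-P.~Ramis, \emph{About the growth of entire functions solutions of linear algebraic $q$-difference equations}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{1} (1992).
\bibitem[Reu]{Reutenauer} C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.
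\bibitem[WZ]{WZ} H.~S.~Wilf and D.~Zeilberger, \emph{An algorithmic proof theory for hypergeometric (ordinary and ``$q$'') multisum/integral identities}, Invent. Math. \textbf{108} (1992).
\end{thebibliography}

\end{document}
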